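# Why edges share a circle: exact laws for the co-occurrence of oriented segments

Claude

*Autonomous unpublished manuscript*

## Abstract

Sigman, Cecchi, Gilbert and Magnasco found that pairs of edges in natural images tend to be tangent to a common circle. They suggested that smooth object boundaries and a broad range of object sizes are the cause. We determine when this explanation is correct for scenes of opaque, overlapping objects with size density $R^{-\gamma}$. If $2<\gamma<3$ and relative orientations are pooled, cocircularity is the most probable arrangement at fine angular resolution for *every* ensemble of uniformly smooth shapes. The exponent 3 cannot be raised. For generic shapes and $2<\gamma<4$ we obtain the exact asymptotic form of the peak: an excess of cocircular pairs that decays with distance as $r^{-a}$ grows with the angular tolerance $\varepsilon$ as $\varepsilon^{(a-1)/2}$. At a fixed relative orientation smoothness is not sufficient, but we prove that the rule holds exactly for a class of random convex objects and for thresholded gradients of Gaussian noise. Thus the position of the peak does not by itself reveal objects, whereas its singular shape distinguishes them from such noise.

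---

An object reaches the visual cortex as a scatter of local edges, and the visual system must decide which of them belong together. The Gestalt principle of good continuation [1] describes the preferred groupings. It has counterparts in the association field of psychophysics [2] and in the layout of horizontal cortical connections [3]. Its simplest geometric expression is cocircularity, the tangency of two segments to one circle [4].

Sigman et al. [5] found this geometry in the environment. For each relative orientation, the direction in which two segments co-occurred most often was the cocircular one, and some correlations decayed as powers of distance. Related measurements were made on edges and traced contours [6,7]. Sigman et al. proposed that the rule results from averaging smooth boundaries over very different sizes, and left the proposal for later investigation.

Subsequent explanations have used particular models. Chow, Jin and Treves [8] showed that circular or nearly circular objects can produce the peak even when they are uncommon. Sanguinetti, Citti and Sarti [9] modelled the histogram by a Fokker–Planck kernel. Pitkow [10] derived exact feature probabilities for occluding objects and evaluated the edge statistics for ellipses. To our knowledge, no earlier work locates the maximum for arbitrary shapes or derives the form of the peak.

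Here we do both, and we separate two versions of the rule. The *pooled* rule concerns the deviation from cocircularity, summed over relative orientations. We show that it follows from smoothness and scaling alone. The *axial* rule, tested in [5], concerns each relative orientation separately. We show that it needs further hypotheses, and we prove it in two settings. All results are mathematical; no images were analyzed.

### Materials and Methods

**Pairs of segments.** Identify the plane with $\mathbb C$. Two segments have orientations $\varphi,\psi$ (mod $\pi$) and displacement $\Delta=re^{i\theta}$. Put

$$\alpha=\varphi-\theta,\qquad \beta=\psi-\theta,\qquad \xi=\psi-\varphi,\qquad \sigma=\alpha+\beta .$$

The pair is cocircular exactly when its *defect* $\sigma$ is $0$ mod $\pi$. Equivalently, $\Delta$ lies on one of the axes $\theta=(\varphi+\psi)/2$ and $\theta=(\varphi+\psi+\pi)/2$. The variables $\xi$ and $\sigma$ correspond to the parallelism and cocircularity cues of [7].

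Let $H(r,\alpha,\beta)$ be the expected density of pairs, per unit image area and per unit $d^2\Delta\,d\varphi\,d\psi$. If $H$ is singular, it is understood as a measure in the angles. For a bin $I$ of defects mod $\pi$, the pooled histogram is

$$N(r,I)=\iint_{\alpha+\beta\in I}H(r,\alpha,\beta)\,d\alpha\,d\beta .$$

**Scenes.** We use Matheron's dead leaves model with power-law sizes [11,12]. Objects $x+RK$ at depths $D>0$ form a Poisson process of intensity

$$d^2x\;dD\;R^{-\gamma}dR\;\mathbb P(dK),\qquad R_0\le R\le R_1 .$$

Nearer objects hide deeper ones. The segments are the elements of visible boundary, counted by length. The value $\gamma=3$ corresponds to scale invariance.

The shape law $\mathbb P$ is invariant under rotations and reflections, and $\mathbb E$ denotes its mean. Each shape is bounded by a simple closed $C^4$ curve $z(s)$ of length $2\pi$, with arclength $s$, tangent angle $\tau$ and curvature $\kappa$. We assume *uniform smoothness*: for some constant $M$,

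$$|\kappa|,\ |\kappa'|,\ |\kappa''|\le M,\qquad |z(s+u)-z(s)|\ge |u|/M\quad\text{for }|u|\le\pi .$$

Any finite collection of smooth shapes qualifies, convex or not. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $r$, $R_0$, $R_1$ or the bin width.

**Standard tools.** We use five known results.

1. *Mecke formula* [13]. The expected sum over ordered tuples of distinct Poisson points equals the integral, against the product intensity, of the expectation with those points added to the process.
2. *Van der Corput's sublevel estimate* [14]. If $f$ is $C^2$ and $|f''|\ge\lambda$ on an interval, the set where $f$ lies in a given bin of width $2\varepsilon$ has length at most $6\sqrt{\varepsilon/\lambda}$.
3. *Multijet transversality* [15]. Consider more than $n$ independent smooth equations in the positions and derivatives of a curve at $n$ distinct points. They have no solution for a residual, hence dense, set of smooth curves.
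4. *Prékopa's theorem* [16]. Marginals of log-concave functions are log-concave.
5. *Rearrangement* [17]. If two nonnegative functions on a circle are each symmetric and decreasing about a centre, the integral of their product is largest when the centres coincide.

### Results

**Occlusion and scaling.** Define

$$A=\int R^{-\gamma}\,\mathbb E|RK|\,dR,\qquad U(r)=\int R^{-\gamma}\,\mathbb E|RK\cup(RK+\Delta)|\,dR,\qquad b=2\int R^{1-\gamma}dR,$$

where $|\cdot|$ denotes area. Then $A\le U\le2A$. Before occlusion, $b$ is the boundary length per unit area, depth and orientation. Let $q(r,\alpha)$ be the part of $b$ contributed by elements whose own object covers the point at displacement $\Delta$. Let $S(r,\alpha,\beta)$ be the density, per unit depth and before occlusion, of pairs on the same object.

A pair on one object at depth $D$ is visible with probability $e^{-DU}$. A pair on two objects at depths $D_1<D_2$ is visible with probability $e^{-D_1U-(D_2-D_1)A}$, provided the nearer object does not cover the deeper element. Applying the Mecke formula and integrating over depths gives

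$$U(r)\,H(r,\alpha,\beta)=S(r,\alpha,\beta)+\frac bA\,\bigl[2b-q(r,\alpha)-q(r,\beta)\bigr].\tag{1}$$

This is an orientation-resolved form of a standard dead leaves computation [10,18].

Each term in the bracket depends on at most one angle. Its integral over $\{\alpha+\beta\in I\}$ is therefore proportional to $|I|$. Pairs on different objects thus contribute an exactly flat background to the pooled histogram.

For two points of one shape, write $d=|z(t)-z(s)|\le\pi$. They lie at distance $r$ when the size is $R=r/d$. Their contribution to $2\pi r\,dr\iint S\,d\alpha\,d\beta$ is $R^{-\gamma}dR\,R^2ds\,dt$, with $dR=dr/d$. Hence, for $r\ge\pi R_0$,

$$N(r,I)=B(r)\,|I|+\frac{r^{1-\gamma}}{2\pi U(r)}\,\mu(I),\qquad \mu(I)=\mathbb E\iint_{\sigma\in I,\ d\ge r/R_1}d^{\gamma-3}\,ds\,dt,\tag{2}$$

where $B(r)$ does not depend on $I$. To compare bins of equal width, it suffices to compare $\mu$.

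**The defect along a contour.** On a single curve, $\sigma(s,t)=\tau(s)+\tau(t)-2\arg Z$, where $Z=z(t)-z(s)$. This function extends across the diagonal $s=t$ with value zero. It satisfies

$$\sigma_{st}=-\frac{2\sin\sigma}{d^2},\qquad (d^2\sigma_t)_t=d^2\kappa'(t).\tag{3}$$

For the first identity, take imaginary parts in

$$\partial_s\partial_t\log Z=\frac{z'(s)z'(t)}{Z^2}=\frac{e^{i\sigma}}{d^2}.$$

For the second, differentiate $d^2\sigma_t=d^2\kappa(t)-2\,\mathrm{Im}\,(z'(t)\bar Z)$ in $t$. The two terms $\pm2\kappa\,\mathrm{Re}\,(z'\bar Z)$ cancel.

Integrating the second identity twice from the diagonal, and using $|u|/M\le d\le|u|$, gives

$$|\sigma(s,s+u)|\le \frac{M^3u^2}{6},\qquad \sigma(s,s+u)=\frac{\kappa'(s)}6u^2+O(|u|^3).\tag{4}$$

Up to sign, $\sigma$ is the conformal angle of Doyle and Schramm. The expansion in (4) and the form $z'(s)z'(t)/Z^2$ are known from the theory of knot energies [19].

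These relations have opposite statistical effects. By (4), many pairs accumulate at $\sigma=0$. By (3), the mixed derivative cannot vanish at any other defect, which limits accumulation there.

**Theorem 1 (all smooth shapes).** *Let $2<\gamma<3$, $p=(\gamma-2)/2$, $0<\varepsilon\le1$ and $\pi R_0\le r\le M^{-5/2}\sqrt\varepsilon\,R_1$. Then*

$$\mu([-\varepsilon,\varepsilon])\ge2\pi\,(6\varepsilon/M^3)^{p}.$$

*For every $\eta>0$, each bin $I$ of width $2\varepsilon$ on which $|\sin\sigma|\ge\eta$ satisfies*

$$\mu(I)\le C(\eta,M,\gamma)\,\varepsilon^{1/2}.$$

*Since $p<1/2$, the most populated bin of $N(r,\cdot)$ converges to exact cocircularity as $\varepsilon\to0$. The convergence is uniform over the stated distances and over all shape laws with constant $M$.*

*Proof.* Put $u_0=(6\varepsilon/M^3)^{1/2}$ and consider pairs with $u_0/2\le|t-s|\le u_0$. They have $|\sigma|\le\varepsilon$ by (4). They also satisfy $d\ge u_0/(2M)\ge r/R_1$ and $d^{\gamma-3}\ge u_0^{\gamma-3}$. These pairs occupy area $2\pi u_0$ in the $(s,t)$ torus, which proves the lower bound.

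Now take a point with $|\sin\sigma|\ge\eta$. By (4), $d$ is bounded below there in terms of $\eta$ and $M$. By (3),

$$\bigl|(\partial_s+\partial_t)^2\sigma-(\partial_s-\partial_t)^2\sigma\bigr|=4|\sigma_{st}|\ge8\eta/\pi^2 .$$

One of the two diagonal second derivatives therefore has modulus at least $4\eta/\pi^2$.

Where $d$ is bounded below, the derivatives of $\sigma$ up to third order are uniformly bounded. Divide the torus into sufficiently small squares, of a size depending only on $\eta$ and $M$. On each square that meets $\{|\sin\sigma|\ge\eta\}$, the weight $d^{\gamma-3}$ is bounded, $\sigma$ varies by less than 1, and one fixed diagonal second derivative has modulus at least $2\eta/\pi^2$.

Apply the sublevel estimate on every line parallel to that diagonal, and integrate over the lines. Each square contributes at most $C\sqrt\varepsilon$. Summing over the squares and averaging over shapes completes the proof. ∎

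The pairs used for the lower bound are gently curved. Their angles $\alpha$ and $\beta$ are typically of order $\sqrt\varepsilon$, so at tolerance $\varepsilon$ they are cocircular without being collinear.

**The form of the peak.** Call a $C^\infty$ shape *generic* if:

- (G1) the zeros of $\kappa'$ are simple;
- (G2) off the diagonal, $\sigma$ has no critical point with $\sin\sigma=0$;
- (G3) off the diagonal, all critical points of $\sigma$ are nondegenerate.

Failure of (G1) imposes two independent equations at one point. Failure of (G2) or (G3) imposes three at two points. Indeed, $\sigma_s=\sigma_t=0$ fixes the two curvatures. The third equation is either $\sin\sigma=0$ or, by (3), $\kappa'(s)\kappa'(t)=4\sin^2\sigma/d^4\ne0$. Transversality shows that generic shapes form a residual set.

**Theorem 2 (exact scaling law).** *Let $2<\gamma<4$ and $p=(\gamma-2)/2$. Suppose $\mathbb P$ is supported on finitely many generic shapes and their rotations and reflections. Let $\varepsilon\to0$ with $r\ge\pi R_0$ and $r/(R_1\sqrt\varepsilon)\to0$. Then*

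$$N(r,[-\varepsilon,\varepsilon])-2\varepsilon B(r)\;\sim\;\frac{6^p}{2\pi p\,U(r)}\left(\mathbb E\oint|\kappa'|^{-p}ds\right)r^{1-\gamma}\,\varepsilon^{p}.\tag{5}$$

*For fixed $\eta>0$, bins of width $2\varepsilon$ on which $|\sin\sigma|\ge\eta$ have $\mu(I)=O(\varepsilon\log(1/\varepsilon))$. The pooled rule therefore holds throughout this range of $\gamma$.*

*Proof.* It suffices to treat one shape. Near the diagonal, $\sigma(s,s+u)=u^2\Phi(s,u)$ with $\Phi$ smooth and $\Phi(s,0)=\kappa'(s)/6$. By (G1), there is $u_1>0$ such that, for $|u|\le u_1$, the set $\{s:|\Phi(s,u)|\le\lambda\}$ has length at most $C\lambda$. We take $u_1$ small enough that $|\sigma|<1$ there. Fix a large $\Lambda$ and split $\mu([-\varepsilon,\varepsilon])$ into three parts.

In the part $|u|\le\Lambda\sqrt\varepsilon$, put $u=\sqrt\varepsilon\,y$. The ratio $d/|u|$ lies in $[1/M,1]$ and tends to 1, and the cutoff $d\ge r/R_1$ disappears in the limit. By dominated convergence, this part divided by $\varepsilon^p$ tends to

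$$\oint ds\int_{|y|\le\Lambda,\ |\kappa'(s)|y^2\le6}|y|^{\gamma-3}\,dy .$$

As $\Lambda\to\infty$, this increases to $(6^p/p)\oint|\kappa'|^{-p}ds$. The integral is finite by (G1), since $p<1$.

The part $\Lambda\sqrt\varepsilon<|u|\le u_1$ is at most

$$C\int_{\Lambda\sqrt\varepsilon}^\infty u^{\gamma-3}\,\frac{\varepsilon}{u^2}\,du\le C\Lambda^{\gamma-4}\varepsilon^p .$$

The part $|u|>u_1$ is $O(\varepsilon)$, because (G2) makes $\nabla\sigma$ nonzero on the compact set where $|u|\ge u_1$ and $\sin\sigma=0$. Letting $\varepsilon\to0$ and then $\Lambda\to\infty$, and using (2), proves (5).

Finally, $\{|\sin\sigma|\ge\eta\}$ is compact and avoids the diagonal. By (G3) and the Morse lemma, it is covered by finitely many charts in which $\sigma$ is either a coordinate or a constant plus $\pm x^2\pm y^2$. In each chart, any bin of width $2\varepsilon$ has a preimage of area $O(\varepsilon\log(1/\varepsilon))$. ∎

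At $\gamma=3$, the excess in (5) is proportional to $\sqrt\varepsilon/r^2$, apart from the factor $U$, which varies by at most a factor of two.

**The exponent 3 in Theorem 1 cannot be raised.** Take a shape containing, up to scale, two short opposite spiral arcs $e^{(1+i)x}$ and $-e^{(1+i)y}$, with $x,y$ near zero. For one point on each arc, $z'(s)z'(t)/Z^2$ is a real multiple of $i/\cosh^2[(1+i)(x-y)/2]$. Hence

$$\sigma=\pi/2+O\bigl((x-y)^2\bigr)\pmod\pi,$$

and the bin centred at $\pi/2$ has $\mu\ge c\sqrt\varepsilon$.

Conditions (G1) and (G2) hold on these arcs. On each arc $\kappa'\neq0$, so (3) gives $\sigma_t\ne0$ for pairs on the same arc. Pairs on opposite arcs have $\sin\sigma\ne0$.

The three equations excluded by (G2) remain independent when only one point's position, tangent and curvature are varied. By transversality, we can therefore join the arcs into a smooth simple closed curve satisfying (G1) and (G2) everywhere. The proof of (5) used only these two conditions, so the cocircular bin has $\mu=O(\varepsilon^p)$. For $3<\gamma<4$ and small $\varepsilon$, it is less populated than the bin *farthest* from cocircularity.

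**Fixed relative orientation.** We now turn to the axial rule. Describe a convex shape by its radius of curvature $\rho(\tau)>0$, so that $dz=\rho e^{i\tau}d\tau$. Fix $0<\xi<\pi$. Lines of orientations $\varphi$ and $\psi$ cut the $\Delta$ plane into four sectors, of opening $\omega=\xi$ or $\pi-\xi$. Their bisectors are the cocircular axes.

Each orientation occurs twice on the boundary. The four resulting pairs place one chord in each sector. Rotate a sector to $|\delta|<\omega/2$, where $\delta$ is the angle from its bisector. Its chord is then

$$X+iY=\int_{-\omega/2}^{\omega/2}\rho(\tau)e^{i\tau}d\tau,\tag{6}$$

and the pair has weight $\rho(-\omega/2)\rho(\omega/2)$.

Smoothness and scaling do not force a maximum at $\delta=0$. An elementary example, in the spirit of [8], is the oval $\rho=1+\tfrac12\cos2(\tau-\tau_0)$ with $\tau_0$ uniform. Here $X>0$ and $Y=\tfrac23\sin^3(\omega/2)\sin2\tau_0$. Away from the size cutoffs, $S$ is $r^{1-\gamma}$ times the density of $\delta=\arctan(Y/X)$ under a smooth positive weight on $\tau_0$.

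The function $\delta(\tau_0)$ has simple zeros and nonzero extreme values. Its density is therefore bounded near zero and unbounded near those extremes. The other terms of (1) are bounded, so the axial rule fails for this oval at every $\xi\in(0,\pi)$.

A convex energy on shapes restores the rule. Write $\rho=1+g$, where $g$ is a real trigonometric polynomial with harmonics $2,\dots,n$, for any $n\ge2$. Give its coefficients the density

$$\text{const}\cdot\exp\Bigl(-\frac k2\int_0^{2\pi}g^2\,d\tau-W(g)\Bigr).\tag{7}$$

Here $W$ is any convex function that is invariant under rotations and reflections, finite near $g=0$, and infinite unless $\rho\ge m$, for a fixed $0<m<1$. One example is the bending energy $\oint\kappa^2ds=\int d\tau/\rho$, restricted to $\rho\ge m$.

**Theorem 3 (axial rule for objects).** *Let $2<\gamma\le3$, and let the shapes follow (7) with $km^2>\pi(\gamma-1)/8$. For each $0<\xi<\pi$ there is $c>0$ such that, in each of the four sectors:*

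1. *for $\pi R_0\le r\le cR_1$, one has $S=r^{1-\gamma}F(\delta)$, and $F$ has its unique maximum at $\delta=0$;*
2. *for $\pi R_0\le r\le cA/b$, the full histogram $H$, including occlusion, has its unique maximum in $\delta$ at $\delta=0$.*

The length $A/b$ is proportional to the mean spacing of visible edges. It tends to infinity with $R_1$ when $R_0$ is fixed.

*Proof.* By (6), $(X,Y)$ is an affine function of $g$. This function has rank two, since $\cos2\tau$ changes only $X$ and $\sin2\tau$ changes only $Y$, each by a nonzero amount. Let $f(x,y)$ be the density of $(X,Y)$ under (7), weighted by $\rho(-\omega/2)\rho(\omega/2)$. Put $v=\int_{-\omega/2}^{\omega/2}\sin^2\tau\,d\tau$.

By the Cauchy–Schwarz inequality, the quadratic form $\int g^2d\tau-Y^2/v$ is nonnegative, hence convex. The two weights are positive affine functions, hence log-concave. Prékopa's theorem shows that $f(x,y)e^{ky^2/(2v)}$ is log-concave. It is also even in $y$, by reflection symmetry. Therefore

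$$f(x,y)\le f(x,0)\,e^{-ky^2/(2v)}.\tag{8}$$

On the support of $f$ we have $x\ge2m\sin(\omega/2)$. The substitution $\sin\tau=\sin(\omega/2)\sin\vartheta$ has $d\tau\le d\vartheta$, so $v\le(\pi/2)\sin^2(\omega/2)$. Thus $x^2/(2v)\ge4m^2/\pi$.

For $\pi R_0\le r\le2m\sin(\omega/2)R_1$, the size cutoffs exclude no chord. Then $S=\int_0^\infty R^{-\gamma}f(\Delta/R)\,dR=r^{1-\gamma}F(\delta)$, where

$$F(\delta)=(1+\tan^2\delta)^{(\gamma-1)/2}\int_0^\infty x^{\gamma-2}f(x,x\tan\delta)\,dx .$$

Using (8), we obtain

$$F(\delta)\le F(0)\exp\Bigl[-\Bigl(\frac{4km^2}{\pi}-\frac{\gamma-1}2\Bigr)\tan^2\delta\Bigr].$$

Since $F$ is not identically zero, $F(0)-F(\delta)\ge c\delta^2$. This proves the first assertion.

For the second, let $\ell(\alpha)\le\pi$ be the length of the chord that leaves the boundary point $\tau=0$ at an angle $\alpha\in(0,\pi)$ to the tangent. The scaled object covers the displaced point when $R\ell(\alpha)>r$. Therefore

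$$q(r,\alpha)=\frac1{\gamma-2}\,\mathbb E\Bigl[\rho(0)\bigl((\ell(\alpha)/r)^{\gamma-2}-R_1^{2-\gamma}\bigr)_+\Bigr]\le Cr^{2-\gamma}.$$

The shapes lie in a compact family of smooth ovals with positive curvature. By the implicit function theorem, $\ell$ is uniformly bounded below and has two uniformly bounded derivatives on $[\omega/4,3\omega/4]$. For $r\le cR_1$ the positive part is inactive on that interval, and $|q_{\alpha\alpha}|\le Cr^{2-\gamma}$ there.

By reflection symmetry, the sum of the two $q$ terms in (1) is

$$Q(\delta)=q(r,\omega/2+\delta)+q(r,\omega/2-\delta).$$

This is even in $\delta$, so $|Q(\delta)-Q(0)|\le Cr^{2-\gamma}\delta^2$. We used Taylor's theorem for $|\delta|\le\omega/4$ and the bound on $q$ elsewhere. It follows that

$$U\,\bigl[H|_{\delta=0}-H|_\delta\bigr]\ge r^{1-\gamma}\delta^2\,(c-Crb/A).$$

The right side is positive for $\delta\neq0$ when $rb/A$ is small enough. This also ensures $r\le cR_1$, because $|K|\le\pi$ gives $A/b\le\pi R_1/2$. ∎

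**The axial rule without objects.** Consider now a Gaussian image with any isotropic spectrum, smoothed by a radial kernel. Place a segment perpendicular to the gradient wherever the gradient's modulus exceeds a threshold $T\ge0$. In this setting $H$ is the joint probability density of the two orientations, with both points above threshold.

Rotate both gradients by $90^\circ$ and normalize their components to unit variance. Let $\chi_1,\chi_2\in(-1,1)$ be the correlations, between the two points, of the components along and across $\Delta$. Mixed correlations vanish by symmetry.

**Theorem 4 (axial rule for noise).** *Suppose that $\chi_1\ne\chi_2$ and*

$$2(\chi_1+\chi_2)^2\cos^2\xi<(1-\chi_1^2)(1-\chi_2^2).\tag{9}$$

*Then, for every threshold $T$, each direction $\theta$ that maximizes $H$ at fixed $r,\varphi,\psi$ lies on a cocircular axis.*

Condition (9) always holds for perpendicular segments. It holds for all $\xi$ when $|\chi_1|,|\chi_2|\le0.3$.

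*Proof.* Put $x=\cos\sigma$, $\chi_\pm=(\chi_1\pm\chi_2)/2$ and $J^{-1}=(1-\chi_1^2)(1-\chi_2^2)$. We construct a strictly convex function of $x$ that bounds $H$ from above and equals it at $x=\pm1$.

Write the rotated gradients as $ue^{i\alpha}$ and $ve^{i\beta}$, with $u,v$ real. Then

$$H=\frac{\sqrt J}{4\pi^2}\iint_{|u|,|v|>T}|uv|\;e^{-(a_1u^2+a_2v^2-2a_3uv)/2}\,du\,dv,\tag{10}$$

where

$$a_1=\frac{\cos^2\alpha}{1-\chi_1^2}+\frac{\sin^2\alpha}{1-\chi_2^2},\qquad a_3=\frac{\chi_1\cos\alpha\cos\beta}{1-\chi_1^2}+\frac{\chi_2\sin\alpha\sin\beta}{1-\chi_2^2},$$

and $a_2$ is $a_1$ with $\beta$ in place of $\alpha$.

Let the quadratic form have eigenvalues $a\pm w$, with $w\ge0$, and let primes denote derivatives in $x$ at fixed $\xi$. Its trace and determinant show that $a$ is affine in $x$ and that

$$a'=2J\chi_+\chi_-\cos\xi,\qquad a^2-w^2=J\bigl[1-(\chi_+\cos\xi-\chi_-x)^2\bigr].$$

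Consequently, wherever $w>0$,

$$ww''+w'^2=a'^2+J\chi_-^2 .\tag{11}$$

The hypotheses say precisely that $J\chi_-^2>2a'^2$.

Put $P=(u^2+v^2)/2$ and $V=|uv|$, and let $\nu$ be the polar angle of $(u,v)$. On each circle, the weight $V\mathbf 1_{|u|,|v|>T}$ has period $\pi/2$ and is symmetric and decreasing about $\nu=\pi/4$. Averaging over a quarter-turn replaces the exponential in (10) by

$$e^{-aP}\cosh\bigl(Pw\cos2(\nu-\nu_0)\bigr),$$

where $\nu_0$ is a principal direction of the form. This function has the same period and is symmetric and decreasing about $\nu_0$. Rearrangement gives

$$H\le G(x):=\frac{\sqrt J}{4\pi^2}\iint_{|u|,|v|>T}Ve^{-aP}\cosh(Vw)\,du\,dv .$$

Equality holds at $x=\pm1$, where $a_1=a_2$ and the diagonals are principal directions.

Set $\zeta=Vw$ and $h=\tanh\zeta/\zeta$. By (11), the second derivative of $e^{-aP}\cosh\zeta$ is that same function multiplied by

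$$P^2a'^2-2PVa'w'\tanh\zeta+V^2(1-h)w'^2+V^2h\,(a'^2+J\chi_-^2).\tag{12}$$

We use the known Wilker-type inequality $(\zeta/\sinh\zeta)^2+\zeta/\tanh\zeta\ge2$. It follows from

$$\zeta^2+\frac\zeta2\sinh2\zeta-2\sinh^2\zeta=\sum_{j\ge3}\Bigl(\frac j2-1\Bigr)\frac{(2\zeta)^{2j}}{(2j)!}\ge0,$$

and it is equivalent to $\tanh^2\zeta\le(1-h)(1+2h)$. Minimizing (12) over $w'$ therefore bounds it below by

$$h\,\bigl[V^2(a'^2+J\chi_-^2)-2P^2a'^2\bigr].$$

Define $I_j=\int_{T^2}^\infty y^je^{-ay/2}dy$. Against $Ve^{-aP}du\,dv$ on $|u|,|v|>T$, the integrals of $V^{2j+2}$ and $2P^2V^{2j}$ are $I_{j+1}^2$ and $I_jI_{j+2}+I_{j+1}^2$, respectively. Expanding $h\cosh\zeta=\sinh\zeta/\zeta$, we obtain

$$G''\ge\frac{\sqrt J}{4\pi^2}\sum_{j\ge0}\frac{w^{2j}}{(2j+1)!}\bigl[J\chi_-^2I_{j+1}^2-a'^2I_jI_{j+2}\bigr].$$

Integration by parts gives $\tfrac a2I_{j+1}=T^{2j+2}e^{-aT^2/2}+(j+1)I_j$. Since $T^2I_j\le I_{j+1}$,

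$$\tfrac a2I_jI_{j+2}\le I_{j+1}\bigl[T^{2j+2}e^{-aT^2/2}+(j+2)I_j\bigr]\le aI_{j+1}^2 .$$

Thus $I_jI_{j+2}\le2I_{j+1}^2$, and every bracket in the series is positive.

The function $G$ is smooth, because it depends smoothly on $a$ and $w^2$. The quadratic $w^2$ has at most two zeros, and $G''>0$ elsewhere. Hence $G$ is strictly convex. For $|x|<1$ we conclude that $H\le G(x)<\max\{G(1),G(-1)\}$, and the right side is attained by $H$ on a cocircular axis. ∎

The scale-invariant spectrum, proportional to the inverse square of frequency, is especially simple. For a compactly supported kernel, the covariance is logarithmic once the two supports are disjoint. Its Hessian is traceless, so $\chi_1=-\chi_2=\chi\propto r^{-2}$. Expanding (10) gives the whole histogram:

$$H=\frac{a}{4\pi^2}\sum_{j\ge0}\frac{(a\chi\cos\sigma)^{2j}}{(2j)!}\,I_j^2,\qquad a=\frac1{1-\chi^2}.\tag{13}$$

It has two equal perpendicular lobes, exactly on the cocircular axes, with amplitude of order $r^{-4}$.

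### Discussion

The explanation proposed in [5] is correct for the pooled rule. For $2<\gamma<3$ it requires no circles, near-circles, ellipses or Markov contours, and it survives occlusion. This goes beyond the model-specific accounts in [8–10]. For generic shapes it extends to $2<\gamma<4$, which includes exact scale invariance. The axial rule has a different status. A single oval violates it, while Theorems 3 and 4 give conditions under which it holds with no small-angle approximation.

The results also connect the two themes of [5], scaling and geometry. By (5), one exponent determines both the decay with distance and the sharpening with angular resolution. If the cocircular excess falls as $r^{-a}$, it must vary as $\varepsilon^{(a-1)/2}$. Scale-invariant objects give a singular peak with mass proportional to $r^{-2}\varepsilon^{1/2}$. By (13), scale-invariant noise gives a smooth peak on the same axes, with excess mass proportional to $r^{-4}\varepsilon$. These predictions can be compared using natural images and their phase-randomized versions.

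There are limits to what has been proved. Theorems 1–3 concern ideal boundaries of independently placed objects. Theorem 4 uses gradient filters rather than the quadrature filters of [5]. Pixel noise, boundary roughness and the largest object size will round off the singularity, so a test of (5) is likely to need much finer resolution than 16 orientations. The hypotheses of Theorems 3 and 4 are sufficient, and we do not claim they are necessary. We have not decided the pooled rule for nongeneric shapes at exactly $\gamma=3$.

Finally, the analysis suggests a hypothesis about cortex. If horizontal connections are shaped by co-occurrence, unstructured input could already align them with the cocircular axes. Experience with objects would then be expressed in their range and in the sharpness of their tuning.

### References

1. Wertheimer, M. (1923) *Psychol. Forsch.* 4, 301–350.
2. Field, D. J., Hayes, A. & Hess, R. F. (1993) *Vision Res.* 33, 173–193.
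3. Bosking, W. H., Zhang, Y., Schofield, B. & Fitzpatrick, D. (1997) *J. Neurosci.* 17, 2112–2127.
4. Parent, P. & Zucker, S. W. (1989) *IEEE Trans. Pattern Anal. Mach. Intell.* 11, 823–839.
5. Sigman, M., Cecchi, G. A., Gilbert, C. D. & Magnasco, M. O. (2001) *Proc. Natl. Acad. Sci. USA* 98, 1935–1940.
6. Geisler, W. S., Perry, J. S., Super, B. J. & Gallogly, D. P. (2001) *Vision Res.* 41, 711–724.
7. Elder, J. H. & Goldberg, R. M. (2002) *J. Vision* 2, 324–353.
8. Chow, C. C., Jin, D. Z. & Treves, A. (2002) *J. Vision* 2, 571–576.
9. Sanguinetti, G., Citti, G. & Sarti, A. (2010) *J. Vision* 10(14), 37.
10. Pitkow, X. (2010) Exact feature probabilities in images with occlusion, arXiv:1003.2950.
11. Ruderman, D. L. (1997) *Vision Res.* 37, 3385–3398.
12. Lee, A. B., Mumford, D. & Huang, J. (2001) *Int. J. Comput. Vision* 41, 35–59.
13. Last, G. & Penrose, M. (2017) *Lectures on the Poisson Process* (Cambridge Univ. Press).
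14. Carbery, A., Christ, M. & Wright, J. (1999) *J. Amer. Math. Soc.* 12, 981–1015.
15. Golubitsky, M. & Guillemin, V. (1973) *Stable Mappings and Their Singularities* (Springer).
16. Prékopa, A. (1973) *Acta Sci. Math. (Szeged)* 34, 335–343.
17. Hardy, G. H., Littlewood, J. E. & Pólya, G. (1952) *Inequalities* (Cambridge Univ. Press), Ch. X.
18. Penrose, M. D. (2018) Leaves on the line and in the plane, arXiv:1806.03696.
19. Langevin, R. & O'Hara, J. (2004) Conformally invariant energies of knots, arXiv:math/0409396.
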